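\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\PT}{\cls{P}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\NE}{\cls{NE}}
\newcommand{\NEXP}{\cls{NEXP}}
\newcommand{\NQP}{\cls{NQP}}
\newcommand{\NTIME}{\cls{NTIME}}
\newcommand{\PSPACE}{\cls{PSPACE}}
\newcommand{\ACC}{\cls{ACC}}
\newcommand{\AC}{\cls{AC}}
\newcommand{\THR}{\cls{THR}}
\newcommand{\Ppoly}{\cls{P/poly}}
\newcommand{\io}{\text{i.o.-}}
\newcommand{\ro}{\text{r.o.-}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Univ}{\mathrm{Univ}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Circuit Lower Bounds at Almost All Scales}
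\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fortnow and Santhanam strengthened Williams' separation of $\NEXP$ from $\ACC$ by showing that the input lengths where it holds are at most polynomially far apart. We show that the lengths where it \emph{fails} are extremely rare. There is a language in $\NE$ such that, for any family of polynomial-size $\ACC$ circuits, the lengths up to $X$ at which the family is correct lie in $2\log^* X+O(1)$ intervals of the form $[a,a^C]$. Covering all lengths up to $X$ takes $\Theta(\log\log X)$ such intervals. The result follows from an inequality valid at \emph{every} large length: if $s$ is the circuit complexity of the language for a fixed depth and modulus, then $s(s(s(n)^c)^c)\ge 2^{n^\eps}$.

For each fixed depth and modulus we also obtain a language in nondeterministic quasi-polynomial time with only $O(\log\log\log X)$ exceptional intervals, even against circuits with a bottom layer of threshold gates. This strengthens the theorem of Murray and Williams.

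We do not prove the almost-everywhere separation $\NEXP\not\subseteq\io\ACC$. We do show that if it fails, then $\NQP\not\subseteq\Ppoly$.
\end{abstract}

\section{Introduction}

How often is a hard problem hard? Williams \cite{Wil14a} proved that $\NEXP\not\subseteq\ACC$. Read literally, this says that a polynomial-size $\ACC$ circuit family for a certain language must err at infinitely many input lengths. It allows the family to be correct at nearly all of them. One would like an almost-everywhere separation, in which the family errs at every large length.

Fortnow and Santhanam \cite{FS10} introduced a notion between these two. Call an interval $[a,a^C]$ a \emph{stretch} of exponent $C$. A language is \emph{robustly often} in a class if it agrees with some member of the class on stretches of arbitrarily large exponent. They proved $\NEXP\not\subseteq\ro\ACC$, and called such a separation \emph{significant}. It guarantees one hard length in each stretch of large enough exponent. Stretches are the natural unit here, because for a paddable language one easy length makes a whole stretch easy. The lengths up to $X$ fill $\Theta(\log\log X)$ stretches of a given exponent, and a significant separation still allows a constant fraction of these to be easy.

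Later work improved Williams' theorem in other respects. Murray and Williams \cite{MW18} replaced $\NEXP$ by $\NQP=\NTIME(2^{(\log n)^{O(1)}})$, and allowed a bottom layer of threshold gates using the algorithm of \cite{Wil14b}. Chen \cite{Che19} and Chen and Ren \cite{CR20} proved average-case versions. Chen \cite{Che23} raised the size bound for $\NEXP$ from sub-third-exponential to sub-half-exponential. These lower bounds are stated for infinitely many lengths. Almost-everywhere lower bounds are known for exponential-time classes with more power than one existential quantifier: for $\cls{E}^{\NP}$ against $\ACC$ by Chen, Lyu and Williams \cite{CLW20}, and for $\cls{S_2E}$ against general circuits by Li \cite{Li24}. For $\NEXP$ itself, we know of no bound on the frequency of $\ACC$ hardness better than that of \cite{FS10}.

We show that the hard lengths are nearly all the lengths. Let $\AC_d[m]$ denote $\ACC$ circuits of depth $d$ and modulus $m$. Our results are as follows.

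\begin{itemize}
\item There is a language $U\in\NE$ such that, for all $d,m,k$, the lengths $n\le X$ at which $U$ has $\AC_d[m]$ circuits of size $n^k$ lie in $2\log^*X+O(1)$ stretches of constant exponent (Corollary~\ref{cor:ne}).
\item Let $s$ be the $\AC_d[m]$ complexity of $U$. For \emph{every} large $n$ there is an $N\in[n,s(n)^c]$ with $s(s(N)^c)\ge2^{N^\eps}$ (Theorem~\ref{thm:ne}). This is our main theorem. It implies the previous item, and it locates lengths at which Chen's half-exponential bound holds.
\item For all $d,m$ there is a language in $\NQP$ whose easy lengths for polynomial-size $\AC_d[m]\circ\THR$ circuits lie in $4\log\log\log X+O(1)$ stretches. In particular, $\NQP\not\subseteq\ro(\AC_d[m]\circ\THR)$ (Corollary~\ref{cor:nqp}).
\item Either $\NQP\not\subseteq\Ppoly$, or $\PT\not\subseteq\io(\ACC\circ\THR)$ (Corollary~\ref{cor:winwin}).
\item The lengths at which an $\NP$ machine decides $U$ lie in $\log^*X+O(1)$ stretches (Corollary~\ref{cor:hier}). This strengthens the theorem $\NEXP\not\subseteq\ro\NP$ of \cite{FS10}.
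\end{itemize}

Replacing $2\log^*X+O(1)$ by $O(1)$ in the first item is equivalent to proving $\NEXP\not\subseteq\io\ACC$. We fall short of this, and Section~\ref{sec:open} explains where the argument stops.

\subsection{Intuition and Techniques}

The proofs in \cite{FS10} assume an upper bound throughout a stretch. Ours use it only at a few isolated lengths, which may be almost exponentially far apart. This is why they show that easy lengths repel each other.

Suppose the $\NE$-complete language $U$ has circuits of size $s(n)$ at length $n$. By brute force we can compute a function $f$ that is too hard for this size, in time $2^{\poly(s(n))}$. Williams' satisfiability algorithm halves the time of a nondeterministic computation, provided that some certificate for the computation has a small $\ACC$ circuit. We halve the time again and again. If we reached time $2^{n/2}$, then $f$ would be a subfunction of $U$ at length $n$, which is impossible. So the descent stops at some time bound $2^\ell$ with $n/2<\ell\le\poly(s(n))$. There we find a true statement with a very short name, all of whose certificates need $\ACC$ circuits of size $2^{\ell^{\Omega(1)}}$. A nondeterministic machine can guess such a certificate and use it to derandomize a Merlin--Arthur protocol. This second step yields the half-exponential inequality at a length polynomial in $\ell$.

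The descent is a translation argument in the tradition of Cook \cite{Coo72} and \v{Z}\'ak \cite{Zak83}, and it resembles the iterated win-win arguments of \cite{CLORS23,RW26}. The second step is the easy witness method of Impagliazzo, Kabanets and Wigderson \cite{IKW02}, applied to $\ACC$-hard witnesses as in \cite{Wil16}. To lose no further composition of $s$, we keep both the protocol and the reconstruction inside $\ACC$. Chen \cite{Che23} uses protocols with $\ACC$ verifiers for the same purpose.

A quasi-polynomial time machine cannot afford the top of the descent. There we use a statement which asserts that it has no certificate with a circuit of size $g$. It is verified along the tree of all such circuits, which is the witness tree of \cite{FS10}. If the statement is true, it has only hard certificates. If it is false, the verification breaks at some node, and that node has only hard certificates. Chen, Lyu and Williams \cite{CLW20} find a similar break in the hierarchy of \cite{FS16} with an $\NP$ oracle. We instead pass the name of the node as part of a longer input. We then apply a version of the Murray--Williams easy witness lemma twice, once for the root and once for the node.

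\section{Preliminaries}

\subsection{Machines, Circuits and Stretches}

Machines are nondeterministic multitape Turing machines unless stated otherwise. Logarithms are to base $2$, and we omit harmless roundings. Integers are written in binary. In a tuple, each component $w$ except the last is written as $1^{|w|}0w$, and the last is copied verbatim.

Fix a universal machine $\Univ$ and prefix-free codes $e_M$ such that $\Univ$ accepts $e_Mw$ iff $M$ accepts $w$. If $M$ has an accepting path of length at most $t$, where $t\ge|w|$, then $\Univ$ has one of length $O_M(t)$ \cite{BGW70}. A \emph{time bound} is a nondecreasing time-constructible function $T$ with $n\le T(n)\le2^n$ for all large $n$.

\begin{definition}
For a time bound $T$, let
\[
U_T=\{1^{|x|}0x1^i0^j : i\ge1,\ j\ge0,\ \Univ\text{ accepts $x$ within }T(2|x|+1+i)\text{ steps}\}.
\]
We write $U$ for $U_T$ when $T(n)=2^n$.
\end{definition}

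Clearly $U_T\in\NTIME(T)$. Also $z\in U_T$ iff $z0\in U_T$.

An $\AC_d[m]$ circuit, for $d,m\ge2$, has depth $d$ and uses AND, OR and $\mathrm{MOD}_m$ gates of unbounded fan-in. Negations are free. An $\AC_d[m]\circ\THR$ circuit may also have an extra bottom layer of linear threshold gates. As classes of languages, these names refer to polynomial size, and $\ACC$ and $\ACC\circ\THR$ are the unions over $d$ and $m$. A \emph{general} circuit has fan-in two and any depth. Size counts gates and wires, with the inputs counted as gates.

A \emph{restriction} of a function is obtained by fixing some inputs, and this never increases size. Hence, in each model, the complexity of $U_T$ at length $n$ is nondecreasing and at least $n$. A threshold gate of fan-in $w$ needs only $O(w\log w)$-bit weights \cite{MTT61}. So for large $S$, an $\AC_d[m]\circ\THR$ circuit of size at most $S$ has an equivalent general circuit of size at most $S^3$.

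A language is in $\io\cls C$ if it agrees with some language in $\cls C$ at infinitely many lengths. It is in $\ro\cls C$ if the set of lengths of agreement contains, for every $j$, an interval $[a,a^j]$ with $a\ge2$. In that case $a$ can be taken arbitrarily large for each $j$.

\begin{definition}
Let $E$ be a set of integers greater than $1$, and let $C>1$. The \emph{$C$-skeleton} of $E$ is the sequence $a_1<a_2<\cdots$ in which $a_1=\min E$ and $a_{i+1}$ is the least element of $E$ that is at least $a_i^C$.
\end{definition}

The stretches $[a_i,a_i^C]$ cover $E$, so we count stretches by counting terms of the skeleton.

\begin{proposition}\label{prop:count}
Let $(a_i)$ be an increasing sequence of integers, and fix $j\ge1$ and $0<\delta\le1$.
\begin{enumerate}
\item If $a_{i+j}\ge2^{a_i^\delta}$ for all large $i$, then at most $j\log^*X+O(1)$ terms are at most $X$.
\item If $\log a_{i+j}\ge(\log a_i)^2$ for all large $i$, then at most $j\log\log\log X+O(1)$ terms are at most $X$.
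\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $b_i=a_i^{\delta/2}$ satisfies $b_{i+j}\ge2^{b_i}$ for large $i$. In the second case $\log\log a_i$ at least doubles every $j$ steps.
\end{proof}

\subsection{Certificates and Known Results}

\begin{definition}
A \emph{claim} is a pair $(x,\ell)$ with $|x|\le2^{\sqrt\ell}$. It is \emph{true} if $\Univ$ accepts $x$ within $2^\ell$ steps.
\end{definition}

A \emph{projection} is a map in which each output bit is a constant, an input bit, or a negated input bit.

\begin{theorem}[Ben-Sasson and Viola \cite{BV14}]\label{thm:bv}
From a claim $(x,\ell)$ one can compute, in time $\poly(|x|,\ell)$, an integer $r$ with $\ell\le r\le\ell+O(\log\ell)$, projections $q_1,\dots,q_t:\bits^r\to\bits^r$, and a $3$-CNF $\varphi$, with the following property. The claim is true iff some $\pi:\bits^r\to\bits$ satisfies
\begin{equation}\label{eq:cert}
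\varphi\bigl(\pi(q_1(z)),\dots,\pi(q_t(z))\bigr)=1\qquad\text{for all }z\in\bits^r.
\end{equation}
\end{theorem}

In \cite{BV14} the time bound is a function of the input length. To get the form above, apply their theorem to $\Univ$ with a clock of $2^\ell$ steps, on an input padded to length $(|x|+\ell)^2+\ell$. This length determines $\ell$. Dummy variables ensure $r\ge\ell$.

We call any $\pi$ satisfying (\ref{eq:cert}) a \emph{certificate} of the claim. Its truth table can be guessed and checked in time $2^{O(\ell)}$.

\begin{theorem}[Williams \cite{Wil14b}]\label{thm:sat}
For all $d,m$ there is a $\delta>0$ such that satisfiability of $\AC_d[m]\circ\THR$ circuits with $r$ inputs and size at most $2^{r^\delta}$ can be decided deterministically in time $O(2^{r-r^\delta})$.
\end{theorem}

The machine model does not matter here, since our machines can simulate random access with polylogarithmic overhead \cite{GS89}.

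\begin{theorem}[\cite{BFL91,BFLS91}]\label{thm:pcp}
For every $L\in\cls{EXP}$ there are a polynomial $p$, a predicate $\Pi\in\cls{EXP}$ and a polynomial-time verifier with the following properties. On input $w$ and coins $z\in\bits^{p(|w|)}$, the verifier queries a proof $P:\bits^{p(|w|)}\to\bits$ at positions that depend only on $w$ and $z$. If $w\in L$, it accepts $P=\Pi(w,\cdot)$ for all $z$. If $w\notin L$, it rejects every $P$ for at least half of all $z$.
\end{theorem}

\begin{theorem}[\cite{TV07,San09}; see \cite{MW18}]\label{thm:checker}
There is a language $K$, complete for $\PSPACE$ under polynomial-time many-one reductions, with the following properties.
\begin{enumerate}
\item A deterministic polynomial-time machine decides $K$ using only queries to $K$ that are shorter than its input.
\item There is a probabilistic polynomial-time oracle machine, the \emph{checker}, whose queries have the same length as its input. With oracle $K$, it always accepts each $w\in K$. With any oracle, it rejects each $w\notin K$ with probability at least $1/2$.
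\end{enumerate}
\end{theorem}

\section{Simulations from Isolated Lengths}

The first lemma is the only way in which we use an upper bound for $U_T$.

\begin{lemma}\label{lem:wire}
For each machine $M$ there is a constant $c_M$ with the following property. Let $f:\bits^v\to\bits$, let $\alpha$ be a string, and let $t\ge|\alpha|+v+1$. Suppose that $M$ accepts $(\alpha,y)$ iff $f(y)=1$, and then does so within $t$ steps. If $N\ge c_M(|\alpha|+v+1)$ and $T(N)\ge c_Mt$, then $f$ is a restriction of $U_T$ at length $N$.
\end{lemma}

\begin{proof}
Put $x=e_M(\alpha,y)$. Then $1^{|x|}0x1^{N-2|x|-1}\in U_T$ iff $f(y)=1$. All bits of this string other than those of $y$ are fixed.
\end{proof}

We call $\alpha$ the \emph{advice}. Taking $M$ to be a circuit evaluator gives the following.

\begin{corollary}\label{cor:eval}
There is a constant $c_0$ such that, for all large $S$, every function with a general circuit of size at most $S$ is a restriction of $U_T$ at each length $N\ge S^{c_0}$.
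\end{corollary}

We diagonalize as in Kannan \cite{Kan82}. For large $g$, let $f_g$ be the lexicographically first function on $\lceil2\log g\rceil$ bits that has no general circuit of size at most $g$. It exists because there are only $2^{O(g\log g)}$ such circuits. Exhaustive search computes $f_g(y)$ in time $2^{O(g^2)}$ and space $\poly(g)$. Thus the language
\[
\mathrm{Diag}=\{(1^g,y):f_g(y)=1\}
\]
is in $\PSPACE$.

The next lemma is the core of Williams' method \cite{Wil14a}, stated for a single claim.

\begin{lemma}\label{lem:speed}
For all $d,m$ there are an $\eta\in(0,1/2)$ and a machine $F$ such that the following holds for all large $\ell$ and all $x$ with $|x|\le2^{\ell^\eta}$. On input $(\ell,x)$, the machine $F$ halts within $2^{\ell-\ell^\eta}$ steps. It accepts iff the claim $(x,\ell)$ has a certificate with an $\AC_d[m]\circ\THR$ circuit of size at most $2^{\ell^\eta}$.
\end{lemma}

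\begin{proof}
Take a rational $\delta<1$ from Theorem~\ref{thm:sat} for depth $d+2$, and let $\eta=\delta/2$. The machine computes the objects of Theorem~\ref{thm:bv} and guesses a circuit $P$ of the stated size. Because the $q_i$ are projections, the function $z\mapsto\neg\varphi(P(q_1(z)),\dots,P(q_t(z)))$ has an $\AC_{d+2}[m]\circ\THR$ circuit of size $2^{O(\ell^\eta)}\le2^{r^\delta}$. The machine accepts iff this circuit is unsatisfiable. It takes time $2^{O(\ell^\eta)}+2^{r-r^\delta}\poly(\ell)\le2^{\ell-\ell^\eta}$.
\end{proof}

We use hard certificates through the generator of \cite{NW94,BFNW93}. It matters that its reconstruction is nonadaptive, so we include a proof.

\begin{lemma}\label{lem:gen}
There is a constant $c_1\ge1$ such that, given the truth table of $\pi:\bits^r\to\bits$ and an integer $p$, with $r,p\ge2$, one can compute in time $2^{(r+\log p)^{c_1}}$ a set $G_\pi\subseteq\bits^p$ with the following property. Suppose $D:\bits^p\to\bits$ equals $1$ on at least half of its inputs and equals $0$ on $G_\pi$. Then
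\[
\pi(\xi)=B\bigl(\xi,D(A_1(\xi)),\dots,D(A_t(\xi))\bigr)\qquad\text{for all }\xi\in\bits^r,
\]
where $t$ and the sizes of the general circuits $A_1,\dots,A_t,B$ are at most $(r+p)^{c_1}$.
\end{lemma}

The proof is in the appendix.

The last lemma of this section is the easy witness lemma of Murray and Williams \cite{MW18}, restated so that it refers to only two input lengths.

\begin{lemma}\label{lem:ewl}
There is a constant $c_2\ge2$ such that the following holds for every time bound $T$ and all large $a$. Let $\gamma(n)$ be the general circuit complexity of $U_T$ at length $n$, and let $\Gamma_0(n)=\gamma(n)^{c_2}$. Suppose that
\[
\ell^{c_2}\le\log T(a)\qquad\text{and}\qquad\Gamma_0(\Gamma_0(a))\le2^\ell .
\]
Then every true claim $(x,\ell)$ with $|x|\le\sqrt a$ has a certificate with a general circuit of size at most $\Gamma_0(\Gamma_0(a))$.
\end{lemma}

The proof is in the appendix.

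\section{Separations at Almost All Scales}

\subsection{Hierarchies}

We begin with the simplest case of easy lengths repelling each other. The proof is the witness tree of \cite{FS10}, with the root at one length and all other nodes at a second length. The hierarchy in \cite{FS10} allows a much smaller gap between the time bounds, but needs agreement on a whole stretch to reach a contradiction.

\begin{theorem}\label{thm:hier}
Let $T$ be a time bound and $k\ge1$ an integer. Let $M$ have two choices at each step and halt within $n^k$ steps on inputs of length $n\ge2$. For all large $n$, and every $N$ with
\[
n^{k+1}\le N\qquad\text{and}\qquad N^{k+1}\le\min\{T(n),2^{\sqrt n}\},
\]
the languages $L(M)$ and $U_T$ differ at length $n$ or at length $N$.
\end{theorem}

\begin{proof}
For a code $e$ and a string $u$ with $|u|\le n^k$, put $x_u=e(e,n,N,u)$ and
\[
z_j(u)=1^{|x_u|}0x_u1^{j-2|x_u|-1}.
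\]
Write $\lambda$ for the empty string. For fixed $e$ and large $n$, the strings $z_N(u)$ and $z_n(\lambda)$ are well defined, since $|x_u|=|u|+O(\log N)$. Define a machine $A$ on input $(e,n,N,u)$ as follows.
\begin{itemize}
\item If $|u|<n^k$, accept iff $M$ accepts both $z_N(u0)$ and $z_N(u1)$.
\item If $|u|=n^k$, accept iff the path $u$ of $M$ on $z_n(\lambda)$ is not accepting.
\end{itemize}
Set $e=e_A$. The machine $A$ takes $O(N^k\log N)=o(T(n))$ steps. So it accepts at $u$ iff $z_N(u)\in U_T$, and it accepts at $\lambda$ iff $z_n(\lambda)\in U_T$.

Suppose $M$ is correct at length $N$. Then $A$ accepts at an inner node iff it accepts at both children. By induction, it accepts at $\lambda$ iff no path of $M$ on $z_n(\lambda)$ accepts. Hence $M$ errs at length $n$.
\end{proof}

\begin{corollary}\label{cor:hier}
For every $L\in\NP$, the lengths in $[2,X]$ at which $L$ agrees with $U$ lie in $\log^*X+O(1)$ stretches of constant exponent.
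\end{corollary}

\begin{proof}
Choose $M$ and $k$ for $L$. By Theorem~\ref{thm:hier}, the $(k+1)$-skeleton of these lengths satisfies $a_{i+1}^{k+1}>2^{\sqrt{a_i}}$ for large $i$. Apply Proposition~\ref{prop:count} with $\delta=1/3$.
\end{proof}

\subsection{Circuit Lower Bounds for Exponential Time}

We now prove the main theorem.

\begin{theorem}\label{thm:ne}
Fix $d,m\ge2$, and let $s(n)$ be the $\AC_d[m]$ complexity of $U$ at length $n$. There are constants $c\ge2$ and $\eps\in(0,1)$ such that for every large $n$ there is an $N$ with
\[
n\le N\le s(n)^c\qquad\text{and}\qquad s\bigl(s(N)^c\bigr)\ge2^{N^\eps}.
\]
In particular, $s(s(s(n)^c)^c)\ge2^{n^\eps}$ for all large $n$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest because $s$ is nondecreasing.

Take $\eta$ and $F$ from Lemma~\ref{lem:speed} for depth $3d$ and modulus $m$. Put $g=s(n)^3$ and $\ell_0=\lfloor n/2\rfloor$. At length $n$, the language $U$ has a general circuit of size at most $g$. So $f_g$ is not a restriction of $U$ at length $n$.

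If $g^4>2^{\ell_0^\eta}$, then $s(n)\ge2^{n^{\eta/2}}$, and $N=n$ works for any $\eps\le\eta/2$. So assume $g^4\le2^{\ell_0^\eta}$.

\paragraph{Step 1: the descent.}
Let $H$ be the deterministic machine that accepts $(g,y)$ iff $f_g(y)=1$, in time $2^{O(g^2)}$. For each $y$, define strings $x_\ell(y)$ for $\ell=g^3,g^3-1,\dots,\ell_0$ by
\[
x_{g^3}(y)=e_H(g,y),\qquad x_{\ell-1}(y)=e_F(\ell,x_\ell(y)).
\]
Each step adds $O(\log g)$ bits. Hence $|x_\ell(y)|\le g^4\le2^{\ell^\eta}$, and $x_\ell(y)$ can be computed from $(g,y,\ell)$ in time $\poly(g)$. Call $(x_\ell(y),\ell)$ the claim at level $\ell$.

The claim at the top level is true iff $f_g(y)=1$. Since $O(2^{\ell-\ell^\eta})\le2^{\ell-1}$, the claim at level $\ell-1$ is true iff $F$ accepts $(\ell,x_\ell(y))$. By Lemma~\ref{lem:speed}, this happens iff the claim at level $\ell$ has a certificate of $\AC_{3d}[m]\circ\THR$ size at most $2^{\ell^\eta}$. In particular, if the claim at some level is true, then so are all the claims above it.

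Suppose the claim at level $\ell_0$ were true for every $y$ with $f_g(y)=1$. Then it would be true exactly for those $y$. A machine with advice $(g,\ell_0)$ could compute $x_{\ell_0}(y)$ and run $\Univ$ on it for $2^{\ell_0}$ steps. This decides $f_g$ in time $o(2^n)$, with $O(\log g)=o(n)$ bits of advice and input. By Lemma~\ref{lem:wire}, $f_g$ would be a restriction of $U$ at length $n$, which it is not.

So for some $y$ and some $\ell$ with $\ell_0<\ell\le g^3$, the claim at level $\ell$ is true and the claim at level $\ell-1$ is false. Fix them, and write $x=x_\ell(y)$. We have shown:
\begin{quote}
$(*)$ The claim $(x,\ell)$ is true, and none of its certificates has an $\AC_{3d}[m]$ circuit of size at most $2^{\ell^\eta}$. The string $x$ can be computed in time $2^{O(\ell^\eta)}$ from $(g,y,\ell)$, which has $O(\ell^\eta)$ bits.
\end{quote}

\paragraph{Step 2: using the hard certificates.}
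Let $b=\lceil c_1\rceil+1$ and $N=\ell^b$. Then $n\le N\le s(n)^{9b}$. Put $h=s(N)^3$. As before, $f_h$ is not a restriction of $U$ at length $N$.

Apply Theorem~\ref{thm:pcp} to $\mathrm{Diag}$. On the inputs $w=(1^h,y')$, the verifier uses $p=\poly(h)$ coins. Let $b'$ be a large constant, and put $S=s(h^{b'})$. Each honest proof $\Pi(w,\cdot)$ is computable in time $2^{\poly(h)}$ with advice $w$. So for large enough $b'$, Lemma~\ref{lem:wire} gives it an $\AC_d[m]$ circuit of size at most $S$.

Assume, for a contradiction, that $S^4\le2^{\ell^\eta}$. Consider the following machine, with advice $(g,y,\ell,h,S)$ and input $y'$.
\begin{enumerate}
\item Compute $x$. Guess the truth table of a certificate $\pi$ of $(x,\ell)$, and check it.
\item Guess an $\AC_d[m]$ circuit $P$ with $p$ inputs and size at most $S$.
\item Accept iff the verifier accepts $(1^h,y')$ with proof $P$ for every coin string in $G_\pi$.
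\end{enumerate}

If $f_h(y')=1$, the machine accepts by guessing any certificate and the honest proof.

Suppose that $f_h(y')=0$ and that the machine accepts with guesses $\pi$ and $P$. Let $D(z)=1$ iff the verifier rejects $P$ with coins $z$. Then $D$ equals $1$ on at least half of its inputs and equals $0$ on $G_\pi$, so Lemma~\ref{lem:gen} applies. The verifier's queries do not depend on the answers. Substituting the verifier for $D$ therefore gives
\[
\pi(\xi)=B'\bigl(\xi,P(A'_1(\xi)),\dots,P(A'_u(\xi))\bigr),
\]
where $u$, $p$, and the sizes of the general circuits $A'_i$ and $B'$ are at most some $R=\poly(h)$. Here we used $r\le2\ell\le h$. The polynomial $R$ does not depend on $b'$, so we may choose $b'$ with $R^{c_0}\le h^{b'}$.

By Corollary~\ref{cor:eval}, $B'$ and each output bit of each $A'_i$ have $\AC_d[m]$ circuits of size at most $S$. Also $R\le S$. Hence $\pi$ has an $\AC_{3d}[m]$ circuit of size at most $(R^2+R+1)S\le S^4\le2^{\ell^\eta}$, contrary to $(*)$.

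So the machine decides $f_h$. Since $h,p\le S\le2^{\ell^\eta}$, it runs in time $2^{O(\ell^{c_1})}=o(2^N)$, and its advice and input have $O(\ell^\eta)=o(N)$ bits. By Lemma~\ref{lem:wire}, $f_h$ is a restriction of $U$ at length $N$. This is a contradiction.

We conclude that
\[
s\bigl(s(N)^{3b'}\bigr)=S>2^{\ell^\eta/4}\ge2^{N^{\eta/(2b)}}.
\]
Take $c=\max\{9b,3b'\}$ and $\eps=\eta/(2b)$.
\end{proof}

\begin{corollary}\label{cor:ne}
Fix $d,m\ge2$ and $k\ge1$, and let $E=\{n\ge2:s(n)\le n^k\}$. With $c$ and $\eps$ as in Theorem~\ref{thm:ne}:
\begin{enumerate}
\item For every large $n$, two stretches of exponent $ck$ cover $E\cap[n,2^{n^{\eps/2}}]$.
\item The set $E\cap[2,X]$ is covered by $2\log^*X+O(1)$ stretches of exponent $ck$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n_1,n_2,n_3\in E$ be large, with $n_2\ge n_1^{ck}$ and $n_3\ge n_2^{ck}$. Then $s(n_1)^c\le n_2$ and $s(n_2)^c\le n_3$. Therefore
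\[
n_3^k\ge s(n_3)\ge s\bigl(s(s(n_1)^c)^c\bigr)\ge2^{n_1^\eps},
\]
and so $n_3>2^{n_1^{\eps/2}}$. Thus the $ck$-skeleton of $E\cap[n,2^{n^{\eps/2}}]$ has at most two terms. For the second part, apply Proposition~\ref{prop:count} with $j=2$ to the $ck$-skeleton of $E$.
\end{proof}

The first part rules out $U\in\ro\ACC$, so it contains the theorem of \cite{FS10}. Theorem~\ref{thm:ne} also recovers the half-exponential bound of \cite{Che23}: any nondecreasing upper bound $\sigma$ on $s$ must satisfy $\sigma(\sigma(N)^c)\ge2^{N^\eps}$ for infinitely many $N$.

\subsection{Circuit Lower Bounds for Quasi-Polynomial Time}

For smaller time bounds, the following lemma takes the place of the descent.

\begin{lemma}\label{lem:tree}
Fix $d,m$, and take $\eta$ from Lemma~\ref{lem:speed}. Let $\ell$ be large, and let $g$ satisfy $\ell\le g$ and $g^3\le2^{\ell^\eta}$. Then at least one of the following holds.
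\begin{enumerate}
\item Some true claim $(x,\ell)$ with $|x|=O(\log g)$ has no certificate of general circuit size at most $g$.
\item Some true claim $(x,\ell)$ with $|x|\le g^3$ has no certificate of $\AC_d[m]\circ\THR$ size at most $2^{\ell^\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode general circuits of size at most $g$ by strings of length exactly $g^2$. For a code $e$ and a string $u$ with $|u|\le g^2$, put $x_u=e(e,\ell,g,u)$. Call $(x_u,\ell)$ the claim at $u$, and call the claim at the empty string the root claim. Define a machine $A$ on input $(e,\ell,g,u)$ as follows, with $F$ as in Lemma~\ref{lem:speed}.
\begin{itemize}
\item If $|u|<g^2$, accept iff $F$ accepts both $(\ell,x_{u0})$ and $(\ell,x_{u1})$.
\item If $|u|=g^2$, apply Theorem~\ref{thm:bv} to the root claim. If $u$ does not encode a circuit with $r$ inputs and size at most $g$, accept. Otherwise guess $z$, and accept iff the function computed by $u$ violates (\ref{eq:cert}) at $z$.
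\end{itemize}
Set $e=e_A$. Then $|x_u|\le g^3\le2^{\ell^\eta}$, and $A$ runs in time $O(2^{\ell-\ell^\eta})+\poly(g)=o(2^\ell)$. So the claim at $u$ is true iff $A$ accepts at $u$. This has two consequences. The claim at a leaf $u$ is true iff $u$ does not encode a circuit of size at most $g$ for a certificate of the root claim. And if the claim at an inner node is true, then so are the claims at both children.

If the root claim is true, then all leaf claims are true, and the root claim satisfies the first alternative.

If the root claim is false, then it has no certificate at all, so again all leaf claims are true. Take a longest $u$ whose claim is false. It is an inner node, and the claims at both its children are true. Since $A$ rejects at $u$, the machine $F$ rejects one of those two claims. That claim satisfies the second alternative.
\end{proof}

Let $\kappa_{d,m}(S)$ be the largest $\AC_d[m]\circ\THR$ complexity of a function that has a general circuit of size at most $S$. This function is nondecreasing. Since inputs count towards size, $\kappa_{d,m}(S)\ge S$. A superscript $(4)$ denotes fourfold composition.

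\begin{theorem}\label{thm:general}
For all $d,m\ge2$ there are constants $c\ge2$ and $\eps\in(0,1)$ such that the following holds for every time bound $T$. Let $\gamma(n)$ and $s(n)$ be the general and the $\AC_d[m]\circ\THR$ complexity of $U_T$ at length $n$. Put $\Gamma(n)=\gamma(n)^c$ and $\Sigma(n)=s(n)^c$. Then for all large $n$,
\[
\kappa_{d,m}\bigl(\Gamma^{(4)}(n)\bigr)\ge2^{(\log T(n))^\eps}
\qquad\text{and}\qquad
s\bigl(\Sigma^{(4)}(n)\bigr)\ge2^{(\log T(n))^\eps}.
\]
\end{theorem}

\begin{proof}
Take $c_2$ and $\Gamma_0$ from Lemma~\ref{lem:ewl}, and $\eta$ from Lemma~\ref{lem:speed}. Put
\[
\ell=\lfloor(\log T(n))^{1/c_2}\rfloor,\qquad g=\Gamma_0(\Gamma_0(n)),\qquad \Gamma_1(j)=\Gamma_0(j)^6,\qquad Q=\Gamma_1^{(4)}(n).
\]
Then $\ell\le\sqrt n\le g$. By monotonicity, $g^6\le\Gamma_0(\Gamma_0(g^6))\le Q$.

Suppose that $\kappa_{d,m}(Q)\le2^{\ell^\eta}$. Then $g^6\le Q\le2^{\ell^\eta}$, so Lemma~\ref{lem:tree} applies. We rule out both of its alternatives.

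A claim as in the first alternative has $|x|=O(\log g)=O(\ell^\eta)$, which is at most $\sqrt n$. By Lemma~\ref{lem:ewl} with $a=n$, it has a certificate of general circuit size at most $g$. This is a contradiction.

A claim as in the second alternative has $|x|\le g^3$. By Lemma~\ref{lem:ewl} with $a=g^6$, it has a certificate of general circuit size at most $Q$. This certificate has $\AC_d[m]\circ\THR$ size at most $\kappa_{d,m}(Q)\le2^{\ell^\eta}$, again a contradiction.

Hence $\kappa_{d,m}(Q)>2^{\ell^\eta}\ge2^{(\log T(n))^\eps}$, where $\eps=\eta/(2c_2)$. Take $c=18c_0c_2$. Then $Q\le\Gamma^{(4)}(n)$, which proves the first inequality.

For large $j$ we have $\gamma(j)\le s(j)^3$, and so $\Gamma_1(j)^{c_0}\le\Sigma(j)$. It follows that $Q^{c_0}\le\Sigma^{(4)}(n)$. Corollary~\ref{cor:eval} now gives $\kappa_{d,m}(Q)\le s(\Sigma^{(4)}(n))$, which proves the second inequality.
\end{proof}

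\begin{corollary}\label{cor:nqp}
Fix $d,m\ge2$, and take $c$ and $\eps$ from Theorem~\ref{thm:general}. Let $T$ be a time bound with $T(n)\ge2^{(\log n)^{3/\eps}}$ for large $n$. For each $k\ge1$, the lengths $n\in[2,X]$ at which $U_T$ has $\AC_d[m]\circ\THR$ circuits of size $n^k$ lie in
\[
4\log\log\log X+O(1)
\]
stretches of exponent $ck$. If $T(n)=2^n$, then $4\log^*X+O(1)$ stretches suffice. Moreover, $U_T\notin\ro(\AC_d[m]\circ\THR)$, and hence $\NQP\not\subseteq\ro(\AC_d[m]\circ\THR)$.
\end{corollary}

\begin{proof}
Let $n_1<\dots<n_5$ be large lengths of this kind, with $n_{i+1}\ge n_i^{ck}$. Then $\Sigma(n_i)\le n_{i+1}$, so
\[
n_5^k\ge s(n_5)\ge2^{(\log T(n_1))^\eps}\ge2^{(\log n_1)^3}.
\]
Both counts follow by applying Proposition~\ref{prop:count}, with $j=4$, to the $ck$-skeleton. A robustly-often simulation would allow $n_{i+1}=\lceil n_i^{ck}\rceil$ for some $k$ and arbitrarily large $n_1$, which contradicts the displayed inequality. Finally, $T$ can be chosen quasi-polynomial.
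\end{proof}

If $T(n)=2^{(\log n)^{\omega(1)}}$, then the single language $U_T$ works for all $d$ and $m$.

The first inequality of Theorem~\ref{thm:general} involves only the general circuit complexity of $U_T$. This gives a disjunction in which one side is a true almost-everywhere separation.

\begin{corollary}\label{cor:winwin}
Either $\NQP\not\subseteq\Ppoly$, or $\PT\not\subseteq\io(\ACC\circ\THR)$.
\end{corollary}

\begin{proof}
Let $\mathrm{CV}\in\PT$ consist of the strings $1^{|w|}0w10^j$ in which $w$ describes a general circuit and an input that it accepts. For large $S$, every function of general circuit size at most $S$ is a restriction of $\mathrm{CV}$ at each length $N\ge S^2$.

Assume $\NQP\subseteq\Ppoly$. Fix $d$ and $m$, and take a quasi-polynomial $T$ as in Corollary~\ref{cor:nqp}. Then $\Gamma^{(4)}(n)\le n^q$ for some constant $q$ and all large $n$. Given any large $N$, put $n=\lfloor N^{1/(2q)}\rfloor$. The $\AC_d[m]\circ\THR$ complexity of $\mathrm{CV}$ at length $N$ is at least
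\[
\kappa_{d,m}(n^q)\ge2^{(\log n)^3}=N^{\omega(1)}.
\]
Since $d$ and $m$ were arbitrary, $\mathrm{CV}\notin\io(\ACC\circ\THR)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have reduced the number of stretches on which Williams' lower bound might fail from $O(\log\log X)$ to $2\log^*X+O(1)$. The main open problem is to reduce it to a constant.

That problem is exactly $\NEXP\not\subseteq\io\ACC$. Indeed, by Lemma~\ref{lem:wire}, each language in $\NEXP$ at length $n^\delta$ is a restriction of $U$ at length $n$, for some $\delta>0$. So if $s(n)\le n^k$ infinitely often for some $d,m,k$, then $\NEXP\subseteq\io\ACC$, and the converse is clear. Also, $s(n)\le n^k$ implies $s(j)\le j^{2k}$ throughout $[\sqrt n,n]$. Hence, for $\NEXP$ against $\ACC$, the variant with linear stretches proposed in \cite{FS10} is already equivalent to the almost-everywhere separation.

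Our methods do not exclude a single isolated easy length $n$. The descent may stop at a level $\ell$ as large as $\poly(s(n))$, where certificates are too long for a $2^n$-time machine to guess. The tree may break at a node whose name is too long to fit in an input of length $n$. For the hierarchy, the obstacle is real for relativizing proofs: Buhrman, Fortnow and Santhanam \cite{BFS09} give an oracle relative to which $\NEXP\subseteq\io\NP$.

Some smaller questions remain. Does Theorem~\ref{thm:ne} hold with $N=n$? That would replace $2\log^*X$ by $\log^*X$. Is there a single language in $\NQP$ that satisfies Corollary~\ref{cor:nqp} for all depths and moduli? Do the average-case bounds of \cite{Che19,CR20} also hold at almost all scales?

\section*{Appendix}

This appendix proves the two lemmas that adapt known results.

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
We first describe the construction. Let $b$ be the least power of two with $2^b\ge r+2$, and let $\mathbb F=\mathrm{GF}(2^b)$. Let $\hat\pi:\mathbb F^r\to\mathbb F$ be the multilinear extension of $\pi$. Let $h$ map a point of $\mathbb F^r$ and an index $i\le b$ to the $i$th bit of $\hat\pi$ at that point. Thus $h$ has $w=rb+\log b$ input bits.

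Put $\delta=1/(6b(r+1))$, and let $k$ be least with $(1-\delta)^k\le1/p$. Let $h^{\oplus}$ be the XOR of $h$ on $k$ disjoint blocks. It has $W=wk=\poly(r,\log p)$ input bits.

Take a binary field of size $q$ with $W\le q<2W$. Consider the graphs, over $W$ fixed points, of $p$ distinct polynomials of degree at most $\lceil\log p\rceil$. These are $W$-element subsets $I_1,\dots,I_p$ of a set of size $q^2$, and any two share at most $\lceil\log p\rceil$ elements. Define
\[
G_\pi=\bigl\{\bigl(h^\oplus(\sigma|_{I_1}),\dots,h^\oplus(\sigma|_{I_p})\bigr):\sigma\in\bits^{q^2}\bigr\}.
\]
This set is computable in time $2^{\poly(r,\log p)}$. Now let $D$ be as in the lemma. We reconstruct $\pi$ in three steps.

\emph{Predicting $h^\oplus$} \cite{NW94}. The function $D$ distinguishes the generator from uniform with advantage at least $1/2$. By the hybrid argument, it predicts some output bit $i$ from the earlier ones with probability at least $1/2+1/(2p)$, using one call to $D$. Fix the predictor's coins and the seed bits outside $I_i$ so as to preserve this probability. Each earlier output then depends on at most $\lceil\log p\rceil$ free bits, and can be read from a table. We obtain a function $\Phi(\omega)=D(A(\omega))\oplus\beta$, where $\beta$ is a constant and $A$ has size $\poly(p,W)$. In $\pm1$ notation,
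\[
\mathbb E\bigl[\Phi(\omega_1,\dots,\omega_k)\,h(\omega_1)\cdots h(\omega_k)\bigr]\ge1/p\ge(1-\delta)^k.
\]

\emph{Approximating $h$} \cite{Lev87}. A \emph{piece of order $j$} is $\Phi$ or $-\Phi$ with its last $k-j$ blocks fixed. Let $j\ge1$ be least such that some piece $\Psi$ of order $j$ has correlation at least $(1-\delta)^j$ with $h(\omega_1)\cdots h(\omega_j)$. Define
\[
\tau(u)=(1-\delta)^{-(j-1)}\,\mathbb E\bigl[\Psi(\omega_1,\dots,\omega_{j-1},u)\,h(\omega_1)\cdots h(\omega_{j-1})\bigr].
\]
We have $|\tau(u)|\le1$ for all $u$. This is clear if $j=1$, and otherwise follows from the minimality of $j$. Also $\mathbb E[h(u)\tau(u)]\ge1-\delta$. By Markov's inequality, $h(u)\tau(u)\ge1/2$ for all but a $2\delta$ fraction of the $u$.

For each such $u$, the $\pm1$ variable inside the expectation has bias at least $(1-\delta)^{k-1}/2\ge1/(2p)$ towards $h(u)$. By Hoeffding's inequality and a union bound, there are $O(wp^2)$ fixed samples $(\omega_1,\dots,\omega_{j-1})$ whose majority vote equals $h(u)$ for all these $u$. Hard-wire the samples and their $h$-values. This computes $h$ on a $1-2\delta$ fraction of its inputs, with nonadaptive calls to $D$.

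\emph{Computing $\pi$} \cite{BFNW93}. Given $\xi\in\bits^r$, choose $v\in\mathbb F^r$ at random. Use the approximation of $h$ to evaluate $\hat\pi(\xi+av)$ at $r+1$ distinct nonzero values of $a$. Each of these points is uniform, so all the values are correct except with probability $2\delta b(r+1)=1/3$. Since $\hat\pi$ has degree at most $r$, interpolation at $a=0$ then gives $\pi(\xi)$. A majority over $O(r)$ suitable fixed choices of $v$ is correct for every $\xi$.

All calls to $D$ are at points determined by $\xi$ alone, and the rest of the computation has size $\poly(r,p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ewl}]
Put $g=\gamma(a)$, so that $f_g$ is not a restriction of $U_T$ at length $a$. Let $K$ be the language of Theorem~\ref{thm:checker}. Fix an integer $b\ge1$ such that the reduction from $\mathrm{Diag}$ to $K$ maps each $(1^g,y)$ to a string of length at most $g^b$. Put
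\[
a'=g^{2b},\qquad\sigma=\gamma(a').
\]
We will take $c_2\ge2b$. Then $a\le a'\le\sigma$ and $\sigma^{c_2}\le\Gamma_0(\Gamma_0(a))\le2^\ell$. Also $\ell\le\sqrt a$, because $T(a)\le2^a$.

By the first property of $K$, there is a constant $b'\ge1$ with the following property. If $j\le g^b$ and $K$ has general circuits of size at most $\sigma$ at all lengths below $j$, then it has one of size at most $\sigma^{b'}$ at length $j$.

Suppose that $(x,\ell)$ is true, that $|x|\le\sqrt a$, and that no certificate has a general circuit of size at most $\sigma^{c_2}$. Consider the following procedure, with advice $(x,\ell,g,\sigma)$ and an input $w$ of length at most $g^b$. Let $p=\poly(g)$ bound the number of coins used by the checker.
\begin{enumerate}
\item Guess and check a certificate $\pi$ of $(x,\ell)$.
\item Guess a general circuit $P$ with $|w|$ inputs and size at most $\sigma^{b'}$.
\item Accept iff the checker with oracle $P$ accepts $w$ for all coin strings in $G_\pi$.
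\end{enumerate}

Suppose the procedure accepted some $w\notin K$. Then the predicate ``the checker with oracle $P$ rejects $w$ with coins $z$'' would satisfy the hypothesis of Lemma~\ref{lem:gen}. This predicate has a circuit of size $\poly(\sigma)$, and $r,p\le\poly(\sigma)$. So $\pi$ would have a circuit of size $\poly(\sigma)$, which is at most $\sigma^{c_2}$ when $c_2$ is large enough. This contradicts our assumption.

Hence the procedure decides $K$ at every length at most $g^b$ where $K$ has circuits of size $\sigma^{b'}$. Since $\sigma\le2^\ell$, it runs in time $2^{\poly(\ell)}$, which is $o(T(a))$ when $c_2$ is large enough. Its advice has $O(\sqrt a)$ bits. There are two cases.

\emph{Case 1: $K$ has circuits of size at most $\sigma$ at all lengths up to $g^b$.} Then the reduction, followed by the procedure, decides $f_g$. The input has $O(\log g)=O(\sqrt a)$ bits. By Lemma~\ref{lem:wire}, $f_g$ is a restriction of $U_T$ at length $a$, a contradiction.

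\emph{Case 2: there is a least $j\le g^b$ at which $K$ needs size greater than $\sigma$.} Then $K$ has a circuit of size at most $\sigma^{b'}$ at length $j$, so the procedure decides $K$ at this length. The advice and input have $O(\sqrt{a'})$ bits, and $T(a)\le T(a')$. By Lemma~\ref{lem:wire}, $K$ at length $j$ is a restriction of $U_T$ at length $a'$. It therefore has a circuit of size at most $\gamma(a')=\sigma$, a contradiction.

So some certificate has size at most $\sigma^{c_2}\le\Gamma_0(\Gamma_0(a))$. None of the machines or constants above depends on $T$.
\end{proof}

\end{document}
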